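\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{method}{Hamilton's method}
\newtheorem*{weyl}{Weyl's theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Be{\operatorname{Be}}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}

\begin{document}

\title[The Alabama paradox: a short proof]
{A short proof of the formula for the probability of the Alabama paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Hamilton's method of apportionment, a state may lose a seat when the
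house is enlarged. Janson and Linusson found the asymptotic probability of
this Alabama paradox for states whose sizes are linearly independent over the
rationals. We give a short proof of their theorem, based on a closed formula
for the number of seats of a state. The only outside result used is Weyl's
equidistribution theorem for boxes.

The same approach confirms their conjecture that the probability that some
state loses a seat is at most $1-2/e$.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{Sintro}

When the seats of a parliament are shared among states according to
population, the exact shares must somehow be rounded to integers with the
correct sum. One of the oldest rules for doing so goes back to Alexander
Hamilton; Balinski and Young \cite{BY} tell its history. We write
$\{x\}:=x-\floor x$ for the fractional part of $x$.

\begin{method}
Let $m\ge2$ states have relative sizes $p_1,\dots,p_m>0$ with sum $1$. In a
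house with $n$ seats, the number $s_j(n)$ of seats of state $j$ is either
$\floor{np_j}$ or $\floor{np_j}+1$. The larger value goes to the
$n-\sum_j\floor{np_j}$ states whose remainders $\{np_j\}$ are largest.
\end{method}

The sequence $s_i(n)$ need not be monotone. For instance, the sizes
$(0.45,0.42,0.13)$ give the apportionment $(1,1,1)$ for $n=3$ but $(2,2,0)$
for $n=4$. Such a loss of a seat is known as the \emph{Alabama paradox}.
Following Janson and Linusson \cite{JL}, we define its probability for state
$i$ as the density
\[
 q_i:=\lim_{N\to\infty}\frac1N\,\#\{1\le n\le N: s_i(n+1)<s_i(n)\}.
\]

Our purpose is to give a short proof of the main theorem of \cite{JL}. In its
statement, $x_+:=\max(x,0)$, $\Be(r)$ is the Bernoulli distribution with mean
$r$, and $e_k$ is the $k$th elementary symmetric polynomial, with $e_0=1$.

\begin{theorem}[Janson and Linusson]\label{TA}
Let $p_1,\dots,p_m$ be linearly independent over $\bbQ$, and fix a state $i$.
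Put $r_j:=|p_i-p_j|$, take independent random variables $I_j\sim\Be(r_j)$, and
let $S^-:=\sum_{j:p_j>p_i}I_j$ and $S^+:=\sum_{j:p_j<p_i}I_j$.
Then the limit $q_i$ exists, and
\begin{equation}\label{ta}
 q_i=\frac1m\E\bigl(S^--S^+-1\bigr)_+ .
\end{equation}
If the states are numbered so that $p_1>\dots>p_m$, then also
\begin{equation}\label{tab}
 q_i=\frac1m\sum_{s=0}^{m-i}\sum_{k=2}^{i-1}(-1)^{s+k}\binom{s+k-2}{s}
 e_k(r_1,\dots,r_{i-1})\,e_s(r_{i+1},\dots,r_m).
\end{equation}
\end{theorem}

The proof starts from the identity
\begin{equation}\label{exact}
 np_i=\frac1m\Bigl(n+\sum_{j\ne i}n(p_i-p_j)\Bigr).
\end{equation}
If we round each term of the sum down, and then round the result up, we obtain
exactly $s_i(n)$; see Lemma~\ref{Lseats}. After this, the ranking of the
remainders plays no further role.

\begin{remark}\label{Rind}
By \eqref{exact}, the $m$ numbers $1$ and $p_i-p_j$ ($j\ne i$) have the same
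span over $\bbQ$ as $p_1,\dots,p_m$. Under the hypothesis of
Theorem~\ref{TA} they are therefore linearly independent, for every $i$. In
particular, $p_i-p_j$ is irrational for $j\neq i$, so no two remainders are
equal for any $n\ge1$.
\end{remark}

The only earlier proof of Theorem~\ref{TA} that we know is the original one
\cite[Section~4]{JL}. It describes the changes in the apportionment by runners
who overtake each other and pass a flag. It then extends Weyl's theorem to
include a runner's position relative to the flag, treating the residue classes
of $n$ modulo $m$ separately. Finally, it derives \eqref{tab} by evaluating
double sums of binomial coefficients. Here the first step is replaced by the
formula for $s_i(n)$. For the second, the term $n$ in that formula can be moved
inside one of the floors, after which Weyl's theorem applies as it stands. The
third becomes the extraction of one coefficient from a generating function.

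We keep two ideas from \cite{JL}: to apply Weyl's theorem to the differences of
the sizes divided by $m$, and to obtain the factor $1/m$ from an independent
uniform residue. Moreover, Lemma~\ref{Lseats} is an exact counterpart of the
congruence for the runner's position in \cite[proof of Lemma~4.1]{JL}.
In related work, Janson \cite{J} finds the limit distribution of
$s_i(n)-np_i$ in the same model. McCune \cite{McCune}, correcting Bradberry
\cite{Bradberry}, computes the probability of the paradox for three states with
random sizes and a fixed $n$, also using the differences as coordinates.

Section~\ref{Spf} contains the whole proof of Theorem~\ref{TA}.
Section~\ref{Sfurther} is a supplement, in which we prove a conjecture from
\cite{JL}.

\section{Proof of Theorem \ref{TA}}\label{Spf}

\begin{lemma}\label{Lseats}
If the remainders $\{np_1\},\dots,\{np_m\}$ are distinct, then
\begin{equation}\label{seats}
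 s_i(n)=\biggl\lceil\frac1m\Bigl(n+\sum_{j\ne i}\floor{n(p_i-p_j)}\Bigr)
 \biggr\rceil .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_n:=1-\rho$, where $\rho$ is the smallest remainder that is rounded up.
Since exactly the remainders $\ge\rho$ are rounded up, we have the familiar
description (cf.\ \cite[Section~2]{J})
\begin{equation}\label{shift}
 s_j(n)=\floor{np_j+t_n},\qquad j=1,\dots,m.
\end{equation}
For any real $a$ and $b$, the number $\floor a-\floor b-\floor{a-b}$ is $0$ or
$1$. Hence so is $s_i(n)-s_j(n)-\floor{n(p_i-p_j)}$. Summing over $j\ne i$ and
using $\sum_{j=1}^m s_j(n)=n$, we get
\[
 0\le ms_i(n)-n-\sum_{j\ne i}\floor{n(p_i-p_j)}\le m-1,
\]
which is \eqref{seats}.
\end{proof}

We use the following classical result \cite{Weyl}; see also
\cite[Chapter~1, Section~6]{KN}. A \emph{box} is a product of intervals.

\begin{weyl}
If $1,\theta_1,\dots,\theta_d$ are linearly independent over $\bbQ$ and
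$B\subseteq[0,1)^d$ is a box, then the set of $n\ge1$ with
$(\{n\theta_1\},\dots,\{n\theta_d\})\in B$ has density equal to the volume
of $B$.
\end{weyl}

\begin{proof}[Proof of \eqref{ta}]
We may number the states so that $i=m$. For $x\in\bbR^{m-1}$ let
$T(x):=\sum_{j<m}\floor{x_j}$, and put
\[
 \alpha:=(1+p_m-p_1,\ p_m-p_2,\ \dots,\ p_m-p_{m-1}).
\]
Thanks to the extra $1$ in the first coordinate, \eqref{seats} reads
$s_m(n)=\ceil{T(n\alpha)/m}$. Thus $s_m(n+1)<s_m(n)$ if and only if $n\alpha$
belongs to
\[
 A:=\bigl\{x\in\bbR^{m-1}: T(x+\alpha)\le km<T(x)
 \text{ for some } k\in\bbZ\bigr\}.
\]
The set $A$ has period $m$ in each coordinate, and $A\cap[0,m)^{m-1}$ is a
finite union of disjoint boxes. By Remark~\ref{Rind}, Weyl's theorem applies to
$\theta=\alpha/m$. It shows that $q_m$ exists and equals $\P(X\in A)$, where
$X$ is uniform on $[0,m)^{m-1}$.

The integer parts $\floor{X_j}$ and the fractional parts $\{X_j\}$ are all
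independent, and are uniform on $\{0,\dots,m-1\}$ and $[0,1)$, respectively.
Hence $T(X)$ is uniform modulo $m$ and independent of
\[
 D:=T(X)-T(X+\alpha)=-1-\sum_{j<m}\bigl\lfloor\{X_j\}+p_m-p_j\bigr\rfloor .
\]
The $j$th term of the sum is distributed as $I_j$ if $p_j<p_m$, and as $-I_j$
if $p_j>p_m$. So $D$ is distributed as $S^--S^+-1$; in particular $D<m$.

Now $X\in A$ means that one of the $D_+$ integers immediately below $T(X)$ is
a multiple of $m$. Given $D$, this has probability $D_+/m$. Therefore
$q_m=\E(D_+)/m$, which is \eqref{ta}.
\end{proof}

\begin{proof}[Proof of \eqref{tab}]
We expand in Laurent series at $z=0$. Since
$\sum_{d\in\bbZ}(d-1)_+z^d=z^2/(1-z)^2$, formula \eqref{ta} says that $mq_i$ is
the constant term of
\begin{align*}
 \frac{z^2}{(1-z)^2}\E z^{S^+-S^-}
 &=\frac{z^2}{(1-z)^2}\prod_{j<i}\Bigl(1+r_j\frac{1-z}{z}\Bigr)
   \prod_{j>i}\bigl(1-r_j(1-z)\bigr)\\
 &=\sum_{s=0}^{m-i}\sum_{k=0}^{i-1}(-1)^s
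   e_k(r_1,\dots,r_{i-1})\,e_s(r_{i+1},\dots,r_m)
   \frac{(1-z)^{s+k-2}}{z^{k-2}}.
\end{align*}
For $k<2$, the last fraction vanishes at $z=0$. For $k\ge2$, its constant term
is $(-1)^k\binom{s+k-2}{s}$ by the binomial theorem. This gives \eqref{tab},
and Theorem~\ref{TA} is proved.
\end{proof}

\section{Further comments}\label{Sfurther}

Theorem~\ref{TA} concerns one specified state. For the event that some state
loses a seat, the following bound was conjectured in \cite[Section~2]{JL}. By
\cite[Example~7.2]{JL}, no smaller constant works for all $m$.

\begin{proposition}\label{Pany}
If $p_1,\dots,p_m$ are linearly independent over $\bbQ$, then the set of $n$
such that $s_k(n+1)<s_k(n)$ for some $k$ has upper density at most $1-2/e$.
\end{proposition}

\begin{proof}
Consider such $n$ and $k$. Among the states rounded up in the house of size
$n$, let $i$ have the smallest remainder. (This state carries the flag in
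\cite{JL}.) Then $t_n=s_i(n)-np_i$, so \eqref{shift} gives
$s_j(n)=s_i(n)+\floor{n(p_j-p_i)}$. Summing over $j$ yields
\begin{equation}\label{c1}
 \sum_{j\ne i}\floor{n(p_j-p_i)}\equiv n\pmod m.
\end{equation}
Since state $k$ loses a seat, \eqref{shift} also shows that $t_{n+1}<t_n$.
Hence
\[
 s_j(n+1)-s_j(n)\le\floor{(n+1)p_j+t_n}-\floor{np_j+t_n}
 =\bigl\lfloor\{n(p_j-p_i)\}+p_j\bigr\rfloor
\]
for all $j$, with strict inequality for $j=k$. The left-hand sides have sum
$1$, and the right-hand side is $0$ for $j=i$. Thus
\begin{equation}\label{c2}
 \sum_{j\ne i}\bigl\lfloor\{n(p_j-p_i)\}+p_j\bigr\rfloor\ge2.
\end{equation}

Let $Y_j\sim\Be(p_j)$ be independent, and put $Y:=Y_1+\dots+Y_m$. For $i=m$,
conditions \eqref{c1} and \eqref{c2} say that $x=-n\alpha$ satisfies
$T(x)\equiv0\pmod m$ and $\sum_{j<m}\floor{\{x_j\}+p_j}\ge2$. We apply Weyl's
theorem to $-\alpha/m$ and use the independence of integer and fractional
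parts, as in Section~\ref{Spf}. It follows that these $n$ have density
\[
 \frac1m\P(Y-Y_m\ge2)\le\frac1m\P(Y\ge2).
\]
By renumbering, the same bound holds for each $i$. The upper density in
question is therefore at most $\P(Y\ge2)$.

It remains to show that $\P(Y\le1)\ge2/e$. This follows from the inequalities
of Hoeffding \cite{Hoeffding}, but it can also be checked directly. Using
$\sum_jp_j=1$ and the weighted inequality of arithmetic and geometric means,
we have
\[
 \P(Y\le1)=\prod_{j=1}^m(1-p_j)\cdot\sum_{j=1}^m p_j\frac{2-p_j}{1-p_j}
 \ge\prod_{j=1}^m(1-p_j)^{1-p_j}(2-p_j)^{p_j}.
\]
For $0<p<1$,
\[
 (1-p)\log(1-p)+p\log(2-p)
 =p\log\frac2e+\sum_{l\ge2}\frac{p^l}{l-1}\Bigl(\frac1l-\frac1{2^{l-1}}\Bigr)
 \ge p\log\frac2e,
\]
so the last product is at least $\prod_j(2/e)^{p_j}=2/e$.
\end{proof}

\end{document}
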